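\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[text={145mm,235mm},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Variation of K\"ahler quotients of compact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group $K$ act holomorphically on a compact K\"ahler manifold. We determine how the quotient $\Phi^{-1}(K\cdot\lambda)/K$ changes when the K\"ahler form, the moment map $\Phi$ and the level $\lambda$ vary together, with no hypothesis on the stabilizers or on the level. All the quotients are images of one compact K\"ahler manifold $Y$. Their K\"ahler classes form a concave function with values in $H^{1,1}(Y,\R)$, whose failure of additivity is an effective divisor. The domains of linearity of this function are exactly the cones of a finite rational fan which classifies the semistable sets. At every face of the fan the quotient degenerates by a morphism that is locally algebraic, and the K\"ahler potentials converge uniformly. As applications, we obtain a Brunn--Minkowski inequality with its equality case, compare the coherent cohomology of all quotients, and show that reduction never increases the algebraic dimension.
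\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $K$ be a compact connected Lie group whose complexification $G$ acts holomorphically on a compact connected complex manifold $X$. Fix a maximal torus $T\subset K$ and a closed Weyl chamber $\ft^*_+$. By a \emph{parameter} we mean a triple $\xi=(\omega,\Phi,\lambda)$, where $\omega$ is a $K$-invariant K\"ahler form, $\Phi:X\to\fk^*$ is an equivariant moment map for $\omega$, and $\lambda\in\ft^*_+$. When it is nonempty, the quotient
$$
X_\xi=\Phi^{-1}(K\cdot\lambda)/K
$$
is a normal compact complex space with a K\"ahler structure $\kappa_\xi$ \cite{HHL94,HL94,Sj95}. It may have singularities worse than orbifold ones, and its dimension may be smaller than expected.

In symplectic geometry, the dependence of $X_\xi$ on $\lambda$ has been studied since Duistermaat--Heckman \cite{DH82} proved that the reduced class is an affine function of a regular level of a torus action. Guillemin--Sternberg \cite{GS89} described the passage through a wall, and Mol \cite{Mol25} extended linear variation to singular reduced spaces.

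For projective $X$, the corresponding theory is the variation of Geometric Invariant Theory (GIT) quotients, developed by Brion--Procesi \cite{BP90}, Dolgachev--Hu \cite{DH98} and Thaddeus \cite{Th96}. Ressayre \cite{Re00} proved that its equivalence classes form a fan. Fujiki \cite{Fu96} carried a part of the theory over to K\"ahler quotients by means of equivariant cohomology.

Recently Wang--Yang \cite{WY26} considered the case $K=T$ with $(\omega,\Phi)$ fixed. They proved that a regular quotient maps bimeromorphically onto each adjacent singular quotient in the interior of the moment polytope. Across a wall they described the fibers, and showed that the K\"ahler classes trace a continuous broken line. They left open the case of a general group, the comparison of cohomology at boundary levels, and the descent of algebraic dimension zero. The general form of their problem is the following.

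\begin{prob}\label{prob}
Describe how the K\"ahler space $(X_\xi,\kappa_\xi)$ depends on $\xi$, and how it degenerates at special parameters, for an arbitrary group $K$.
\end{prob}

\subsection{Summary of the results}
A parameter has a class $([\omega,\Phi],\lambda)\in H^2_K(X,\R)\oplus\ft^*$. These classes form a convex cone $\cK$. Let $\Delta\subset\cK$ be the set of classes with nonempty quotient; we also write $\xi\in\Delta$ for a parameter whose class lies in $\Delta$. Each $\xi$ determines a parabolic subgroup $P_\xi$ containing a fixed Borel subgroup $B$, and a semistable set in $X\times G/B$. Our starting point is that Ressayre's fan exists in this generality.

\begin{thm}[=Theorem \ref{fan}]\label{A}
The set $\Delta$ is convex and is the support of a finite rational fan. Two parameters have the same parabolic subgroup and the same semistable set if and only if they lie in the relative interior of the same cone.
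\end{thm}

Write $\eps\preceq\xi$ if $\eps$ belongs to the smallest cone containing $\xi$. There is then a natural surjection $f_{\xi,\eps}:X_\xi\to X_\eps$.

\begin{thm}[=Theorems \ref{local} and \ref{modif}]\label{B}
Locally over $X_\eps$, the map $f_{\xi,\eps}$ is a projective morphism
$$
(V\times P_\eps/P_\xi)\git_{\!A}H\longrightarrow V\git H,
$$
where $V$ is a representation of a reductive group $H$ and $A$ is an ample linearization. One has $R(f_{\xi,\eps})_*\OO_{X_\xi}=\OO_{X_\eps}$. If $\xi$ and $\eps$ lie in the relative interior of the same face of $\Delta$, then $f_{\xi,\eps}$ is a proper modification.
\end{thm}

It follows that one compact K\"ahler manifold $Y$ has natural surjections $p_\xi:Y\to X_\xi$ onto all the quotients, bimeromorphic for $\xi$ in the relative interior of $\Delta$. Put
$$
\Theta(\xi)=p_\xi^*[\kappa_\xi]\in H^{1,1}(Y,\R).
$$
Our main result compares \emph{any} two quotients, however many walls separate them.

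\begin{thm}[=Theorem \ref{concave}]\label{C}
For all $\xi,\eta\in\Delta$ there are an effective real divisor $D$ on $Y$ and an explicit function $h\geq0$ such that
$$
p_{\xi+\eta}^*\kappa_{\xi+\eta}=p_\xi^*\kappa_\xi+p_\eta^*\kappa_\eta+[D]+dd^ch .
$$
In particular $\Theta(\xi+\eta)=\Theta(\xi)+\Theta(\eta)+[D]$. The divisor $D$ vanishes if and only if $\xi$ and $\eta$ lie in a common cone of the fan.
\end{thm}

Thus the Duistermaat--Heckman theorem holds on every closed cone, including its most degenerate faces. It fails across every wall, even a wall at which the complex space does not change, and it always fails with the same sign. The function $\Theta$ determines the fan, and it also determines each quotient as a contraction of $Y$ (Remark \ref{recover}). The metrics degenerate as follows.

\begin{thm}[=Theorem \ref{degen}]\label{D}
Let $\eps\preceq\xi$. For $t>0$ one has $X_{\eps+t\xi}=X_\xi$ and
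$$
\kappa_{\eps+t\xi}=f_{\xi,\eps}^*\kappa_\eps+t\kappa_\xi+dd^ch_t,
$$
where the continuous functions $h_t$ decrease uniformly to $0$ as $t\downarrow0$.
\end{thm}

We give three applications. The volumes of the quotients satisfy a Brunn--Minkowski inequality, which is strict across every wall (Theorem \ref{BM}). The cohomology of descended vector bundles is unchanged by $f_{\xi,\eps}$, also at the boundary of $\Delta$ (Theorem \ref{coh}). Finally, every quotient has algebraic dimension at most that of $X$ (Theorem \ref{algdim}). The last two results answer the other two questions of \cite{WY26}.

Several of these statements have known prototypes. The chamber structure for K\"ahler classes goes back to \cite{Fu96}, and we claim no novelty for the finiteness in Theorem \ref{A}; our argument for the fan adapts that of \cite{Re00}. The use of slices in Theorem \ref{B} follows \cite{DH98,Th96}. For line bundles on projective varieties, concavity reflects the multiplication of invariant sections. This is the mechanism behind Okounkov's inequality \cite{Ok96} and behind the polyhedral divisors of Altmann--Hausen \cite{AH06}. Graham \cite{Gr96} proved log-concavity of the volume for K\"ahler torus actions, and Theorem \ref{coh} is an analytic counterpart of \cite[Lemma 5.8]{Te00}. On a general K\"ahler manifold there may be no invariant sections, and we use Kempf--Ness functions in their place. To our knowledge, Theorem \ref{C}, with its exact criterion for $D=0$, is new.

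One question touched on in \cite{WY26} is not settled here. We prove no new case of the Strong Factorization Conjecture for the bimeromorphic maps between quotients. Even for toric varieties it is known only up to dimension three \cite{TZ26}, and in all dimensions only with weighted blow-ups \cite{AP26}.

\subsection{Outline of the paper}
Section \ref{pre} recalls the quotient construction and proves the facts we need about weights. Section \ref{sec-fan} constructs the fan. Section \ref{sec-loc} describes the natural morphisms. Section \ref{sec-met} proves Theorems \ref{C} and \ref{D}, and Section \ref{apps} contains the applications.

\subsection*{Convention}
For $v\in\fk$ we write $v$ also for the induced vector field, and $\Phi^v=\langle\Phi,v\rangle$. We use $d\Phi^v=\iota_v\omega$ and $d^c=\sqrt{-1}(\bar\partial-\partial)$, so that $Jv$ is the gradient of $\Phi^v$. We abbreviate ``plurisubharmonic'' to ``psh''.

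\section{Hamiltonian actions on K\"ahler manifolds}\label{pre}

In this section $N$ is a compact connected K\"ahler manifold with a holomorphic $G$-action, a $K$-invariant K\"ahler form $\omega$ and a moment map $\Phi$. A point $x$ is \emph{semistable} if $\overline{Gx}$ meets $\Phi^{-1}(0)$. For $v\in\fk$, the function $t\mapsto\Phi^v(\exp(\sqrt{-1}\,tv)x)$ is nondecreasing; let $w(x,v)$ be its limit as $t\to+\infty$.

\subsection{Quotients}
We use the following known results. For (i) and (ii) see \cite{HL94,Sj95}, for (iii) see \cite{HHL94,HS20,Sj95}, and for (iv) see \cite[Chapter 12]{GRS21}.

\begin{thm}\label{known}
\leavevmode
\begin{itemize}
\item[(i)] The semistable set $N^{ss}$ is open and $G$-stable. It has an analytic Hilbert quotient $\Pi:N^{ss}\to N\git G$, which is normal and is homeomorphic to $\Phi^{-1}(0)/K$. Each fiber contains exactly one closed orbit. This orbit meets $\Phi^{-1}(0)$ and lies in the closure of every orbit of the fiber. Invariant holomorphic maps factor through $\Pi$, and $\Pi$ takes closed $G$-stable analytic sets to analytic sets.
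\item[(ii)] Let $m\in\Phi^{-1}(0)$. Then $H=G_m$ is reductive. There are an $H$-module $V$ and arbitrarily small neighborhoods $U$ of $\Pi(m)$ such that
$$
\Pi^{-1}(U)\cong G\times_HS,\qquad U\cong S\git H,\qquad m=[e,0].
$$
Here $S=\{|F_1|<\delta,\dots,|F_k|<\delta\}\subset V$ for homogeneous generators $F_j$ of $\C[V]^H$.
\item[(iii)] Over small open sets of $N\git G$ there are smooth $K$-invariant functions $\rho$ with $dd^c\rho=\omega$ and $d\rho(Jv)=\Phi^v$. The restriction of $\rho$ to $\Phi^{-1}(0)$ descends to a continuous strictly psh function $\varphi$, and these functions define the K\"ahler structure $\kappa$. The negative gradient flow of $|\Phi|^2$ carries each semistable point to a zero of $\Phi$ in the same fiber.
\item[(iv)] A point $x$ is semistable if and only if $w(x,v)\geq0$ for all $v\in\fk$.
\end{itemize}
\end{thm}

The sets $S$ in (ii) are Stein and star-shaped. Every $H$-stable neighborhood of $0$ contains one of them.

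Two potentials as in (iii) differ by a $G$-invariant function. Hence
$$
\Psi=\rho-\varphi\circ\Pi
$$
is a globally defined continuous function on $N^{ss}$. It is the Kempf--Ness function, normalized to vanish on $\Phi^{-1}(0)$.

\begin{lem}\label{psi}
The function $\Psi$ is $K$-invariant, and its derivative along $Jv$ is $\Phi^v$. It is nonnegative, and its infimum on each orbit is $0$. If $x_n\in N^{ss}$ converges to a point $x\notin N^{ss}$, then $\Psi(x_n)\to+\infty$.
\end{lem}

\begin{proof}
The first sentence is clear. The function $\rho$ decreases along the flow in Theorem \ref{known}(iii), so $\Psi\geq0$. The infimum on an orbit is $0$ because the closure of the orbit meets $\Phi^{-1}(0)$. For the last assertion choose $v$ with $w(x,v)<0$. Since $\Psi\geq0$, for every $t>0$ we have
$$
\Psi(x_n)\geq-\int_0^t\Phi^v\bigl(\exp(\sqrt{-1}\,sv)x_n\bigr)\,ds .
$$
Thus $\liminf\Psi(x_n)\geq-t\,w(x,v)$, and $t$ is arbitrary.
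\end{proof}

\subsection{Weights}
For a one-parameter subgroup $\gamma:\C^*\to G$, the limit $x_\gamma=\lim_{z\to0}\gamma(z)x$ exists \cite{CS78}. Restrict the class $[\omega,\Phi]\in H^2_K(N,\R)=H^2_G(N,\R)$ to $H^2_{\C^*}(\{x_\gamma\},\R)\cong\R$, and call the result $\mu(x,\gamma)$. We normalize this so that
$$
\mu(x,\gamma)=\Phi^v(x_\gamma)=w(x,v)\quad\text{if }\gamma(e^{\sqrt{-1}\theta})=\exp(\theta v)\text{ with }v\in\fk .
$$
The weight $\mu(x,\gamma)$ is a rational linear function of the class, and depends on $x$ only through the component of the fixed set $N^\gamma$ containing $x_\gamma$. Moreover
$$
\mu(gx,g\gamma g^{-1})=\mu(x,\gamma),\qquad \mu(x_\gamma,\gamma^{-1})=-\mu(x,\gamma).
$$
Hence all weights of a semistable point are nonnegative. By Theorem \ref{known}(ii) and the Hilbert--Mumford theorem for the null cone of $V$, each $x\in N^{ss}$ has a limit $x_\gamma$ in the closed orbit of its fiber.

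Let $\Phi_T$ be the moment map of $T$. By Atiyah \cite{At82}, the set $Q(x)=\Phi_T(\overline{T^\C x})$ is a convex polytope whose support function is $w(x,\cdot)|_\ft$. Choose a finite arrangement of rational linear hyperplanes in $\ft$ with pointed chambers, containing the kernels of all nonzero weights of $T$ on the tangent spaces at its fixed points. Let $\Gamma$ be the finite set of one-parameter subgroups generating the rays of the arrangement.

\begin{lem}\label{finite}
The function $w(x,\cdot)$ is linear on each chamber. A point $x$ is semistable if and only if $\mu(gx,\gamma)\geq0$ for all $g\in G$ and $\gamma\in\Gamma$. The complement of $N^{ss}$ is an analytic subset of $N$.
\end{lem}

\begin{proof}
Let $v$ lie in an open chamber. Each component of the zero set of $v$ contains a $T$-fixed point, and $T$ acts trivially on its tangent space there. So all zeros of $v$ are fixed by $T$. The points where $\Phi^v$ is maximal on $\overline{T^\C x}$ are zeros of $v$. Hence the face of $Q(x)$ on which $v$ is maximal is a finite set, that is, a vertex. The support function is therefore linear on the chamber. Since every element of $\fk$ is conjugate into $\ft$, the second assertion follows from Theorem \ref{known}(iv).

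For $\gamma\in\Gamma$ put $Z_\gamma=\{x:\mu(x,\gamma)<0\}$. This set is closed, because $\mu(\cdot,\gamma)$ is lower semicontinuous and takes finitely many values. It is a union of Bia{\l}ynicki-Birula cells, which are constructible \cite{CS78}, so it is analytic. It is stable under the parabolic subgroup $P(\gamma)$ defined by $\gamma$. Thus $GZ_\gamma$ is the image of the compact space $G\times_{P(\gamma)}Z_\gamma$ and is analytic. These sets cover $N\setminus N^{ss}$.
\end{proof}

\begin{lem}\label{limit}
Let $x$ be semistable. Then $x_\gamma$ is semistable if and only if $\mu(x,\gamma)=0$.
\end{lem}

\begin{proof}
If $x_\gamma$ is semistable, both $\mu(x,\gamma)$ and $-\mu(x,\gamma)$ are nonnegative. Conversely, suppose $\mu(x,\gamma)=0$. After conjugation, $\gamma$ has a generator $v\in\ft$. Its centralizer $L$ is connected and reductive. For $l\in L$, the point $x'=lx$ is semistable, $x'_\gamma=lx_\gamma$, and $\mu(x',\gamma)=0$.

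Since $w(x',\cdot)\geq0$, there is $y\in\overline{T^\C x'}$ with $\Phi_T(y)=0$. The maximum of $\Phi^v$ on this closure is $0$ and is attained at $y$, so $y\in N^\gamma$. Now $\Phi^v$ is a Morse--Bott function. A gradient trajectory which starts near $y$ either converges to a nearby point of $N^\gamma$ or reaches positive values. The second case is impossible in $T^\C x'$. Hence $y\in\overline{T^\C x'_\gamma}$.

We have shown that $0\in Q(lx_\gamma)$ for all $l\in L$. By Theorem \ref{known}(iv) for $L$, the closure of $Lx_\gamma$ contains a zero of the moment map of $L\cap K$. This closure lies in $N^\gamma$. There the values of $\Phi$ are fixed by $\gamma(\mathbb S^1)$, so $\Phi$ coincides with the moment map of $L\cap K$. Thus $x_\gamma$ is semistable.
\end{proof}

\section{The fan of K\"ahler quotients}\label{sec-fan}

We return to $X$. Choose the Borel subgroup $B\supset T^\C$ so that, for $\xi=(\omega,\Phi,\lambda)$, the coadjoint orbit of $-\lambda$ is the K\"ahler manifold $G/P_\xi$ with $P_\xi\supset B$. Put
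$$
N_\xi=X\times G/P_\xi,\qquad M=X\times G/B .
$$
By the shifting trick, $X_\xi=N_\xi\git G$. Pull back to $M$ the K\"ahler form, the moment map, the weights and the semistable set of $N_\xi$. We denote the results by $\omega_\xi$, $\Phi_\xi$, $\mu^\xi$ and $M^{ss}(\xi)$. The first three are additive and positively homogeneous in $\xi$, and $P_{\xi+\eta}=P_\xi\cap P_\eta$. We write $\Pi_\xi$ for the map from $M^{ss}(\xi)$, or from $N_\xi^{ss}$, to $X_\xi$.

We have $\cK=\cK_X\times\ft_+^*$, where the convex cone $\cK_X$ is open in its linear span. A \emph{cone in $\cK$} will mean the intersection of $\cK$ with a rational polyhedral cone. We count the inequalities of $\ft^*_+$ among its defining inequalities. A point is in the relative interior of such a cone exactly when each defining inequality which is an equality at that point is an equality on the whole cone.

Choose $\Gamma$ using the tangent weights of $M$; it then serves for every $N_\xi$. The functions $\xi\mapsto\mu^\xi(x,\gamma)$, with $x\in M$ and $\gamma\in\Gamma$, form a finite set. Let $\cL(x)$ be the subset coming from the points of $Gx$. By Lemma \ref{finite},
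\begin{equation}\label{omega}
\Omega(x):=\{\xi:x\in M^{ss}(\xi)\}=\{\xi\in\cK:\ell(\xi)\geq0\text{ for all }\ell\in\cL(x)\}.
\end{equation}
So $M^{ss}(\xi)$ depends only on the class of $\xi$, and there are finitely many such sets. Let $W$ be the intersection of the nonempty ones. It is the complement of a proper analytic subset of $M$, and $\Omega(x)=\Delta$ for $x\in W$. In particular $\Delta$ is a cone in $\cK$.

For $\xi\in\Delta$ define
$$
C(\xi)=\{\eps\in\cK:\ P_\xi\subset P_\eps,\ M^{ss}(\xi)\subset M^{ss}(\eps)\},
$$
and write $\eps\preceq\xi$ if $\eps\in C(\xi)$. In this case $\Pi_\eps$ induces a holomorphic map
$$
f_{\xi,\eps}:X_\xi\longrightarrow X_\eps .
$$
Its image is compact and dense, so it is surjective. Call $\xi$ and $\eps$ \emph{equivalent} if $\eps\preceq\xi$ and $\xi\preceq\eps$.

\begin{thm}\label{fan}
The sets $C(\xi)$, $\xi\in\Delta$, are cones in $\cK$ and form a finite fan with support $\Delta$. Their relative interiors are the equivalence classes.
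\end{thm}

\begin{proof}
The set $C(\xi)$ is cut out by the cones $\Omega(x)$ with $x\in M^{ss}(\xi)$, and by the equations of the face of $\ft_+^*$ determined by $\xi$. Hence it is a cone in $\cK$, and there are finitely many such sets.

\textbf{Step 1.} The parameter $\xi$ lies in the relative interior of $C(\xi)$. Indeed, the inequalities of $\ft^*_+$ which are equalities at $\xi$ are equalities on $C(\xi)$ by definition. Suppose $x\in M^{ss}(\xi)$ and $\mu^\xi(x,\gamma)=0$. By Lemma \ref{limit}, $x_\gamma\in M^{ss}(\xi)$. For $\eps\in C(\xi)$, both $x$ and $x_\gamma$ then lie in $M^{ss}(\eps)$. So $\mu^\eps(x,\gamma)=0$, as required.

\textbf{Step 2.} Two points $\eps,\eps'$ in the relative interior of a face $F$ of $C(\xi)$ are equivalent. Clearly $P_\eps=P_{\eps'}$. Let $x\in M^{ss}(\eps)$. Since $f_{\xi,\eps}$ is surjective, there is $z\in M^{ss}(\xi)$ with $\Pi_\eps(z)=\Pi_\eps(x)$. Choose $\gamma$ so that the image of $z_\gamma$ in $N_\eps$ lies in the closed orbit of this fiber. The linear function $\mu^\bullet(z,\gamma)$ is nonnegative on $C(\xi)$ and vanishes at $\eps$. It therefore vanishes on $F$, and $z_\gamma\in M^{ss}(\eps')$. In $N_\eps=N_{\eps'}$, the image of $z_\gamma$ is in the orbit closure of the image of $x$. As semistable sets are open and $G$-stable, $x\in M^{ss}(\eps')$. The reverse inclusion follows by symmetry.

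\textbf{Step 3.} Let $\eps$ be in the relative interior of a face $F$ of $C(\xi)$. By Step 2, $F\subset C(\eps)\subset C(\xi)$. By Step 1, $\eps$ is in the relative interior of $C(\eps)$, and since $F$ is a face this forces $C(\eps)=F$. So faces of our cones are again cones of the collection. Steps 1 and 2 show that the relative interiors are the equivalence classes. Finally, the intersection of two cones is convex and is a union of common faces. It is therefore empty or a common face.
\end{proof}

\section{Natural morphisms and their local models}\label{sec-loc}

Throughout this section $\eps\preceq\xi$ and $f=f_{\xi,\eps}$.

\subsection{The local model}

\begin{lem}\label{relative}
A point $x\in M^{ss}(\eps)$ lies in $M^{ss}(\xi)$ if and only if $\mu^\xi(x,\gamma)\geq0$ for every $\gamma$ with $x_\gamma\in M^{ss}(\eps)$.
\end{lem}

\begin{proof}
Necessity is clear. Assume the condition, and let $\ell\in\cL(x)$. Then $\ell=\mu^\bullet(x,\gamma)$ for some $\gamma$. Either $\ell(\eps)>0$, or $\ell(\eps)=0$, in which case $\ell(\xi)\geq0$ by Lemma \ref{limit} and the assumption. Since $\cL(x)$ is finite, \eqref{omega} gives $x\in M^{ss}(\eps+s\xi)$ for small $s>0$. By Theorem \ref{fan}, $\eps+s\xi$ is equivalent to $\xi$.
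\end{proof}

Let $b\in X_\eps$. Choose a zero $m\in N_\eps$ of the moment map over $b$. Translating by $K$, we may assume that its second coordinate is $eP_\eps$. Let $H\subset P_\eps$, $V$, $S$ and $U$ be as in Theorem \ref{known}(ii), and put $F=P_\eps/P_\xi$.

\begin{thm}\label{local}
After shrinking $U$, there is an ample $H$-linearized line bundle $A$ on $F$ such that $f^{-1}(U)\to U$ is the restriction to $S\git H$ of the projective morphism
$$
(V\times F)\git_{\!A}H=\operatorname{Proj}R\longrightarrow V\git H,\qquad
R=\bigoplus_{k\geq0}\bigl(\C[V]\otimes H^0(F,A^k)\bigr)^H .
$$
Moreover $f_*\OO_{X_\xi}=\OO_{X_\eps}$ and $R^if_*\OO_{X_\xi}=0$ for $i>0$.
\end{thm}

\begin{proof}
\textbf{Step 1.} The reductive group $H$ lies in a Levi subgroup of $P_\eps$. The open cell of $G/P_\eps$ defined by the opposite parabolic subgroup is $H$-stable. Over this cell, $G/P_\xi\to G/P_\eps$ is $H$-equivariantly a product with fiber $F$. Shrink $S$ so that it projects into the cell. The part of $N_\xi$ over $U$ is then $G\times_H(S\times F)$.

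\textbf{Step 2.} Let $\theta\in H^2_H(F,\R)$ be the restriction of the class of $\xi$ to $\{0\}\times F$. We claim that $y=(s,z)\in S\times F$ is $\xi$-semistable if and only if
\begin{equation}\label{crit}
\mu^\theta(z,\gamma)\geq0\quad\text{for all }\gamma:\C^*\to H\text{ such that }\lim_{t\to0}\gamma(t)s\text{ exists in }V .
\end{equation}
For such a $\gamma$, the limit $s_\gamma$ lies in $S$. The segment from $(s_\gamma,z_\gamma)$ to $(0,z_\gamma)$ is fixed by $\gamma$. So $\mu^\xi(y,\gamma)=\mu^\theta(z,\gamma)$, and \eqref{crit} is necessary.

For sufficiency we use Lemma \ref{relative}. Let $\gamma:\C^*\to G$ be such that $y_\gamma$ is $\eps$-semistable. Then $y_\gamma$ lies over $U$. Projecting to $G/H$, we see that $\gamma(t)H$ converges to a point $o$. Let $U(\gamma)$ be the unipotent radical of $P(\gamma)$. The points of the affine variety $G/H$ which flow to $o$ form an affine space. This space contains the orbit $U(\gamma)o$, which is closed and has the same tangent space at $o$. Hence the two coincide, and $eH=uo$ for some $u\in U(\gamma)$.

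Now $\gamma'=u\gamma u^{-1}$ fixes $eH$, so it takes values in $H$. Since $(u^{-1}y)_\gamma=y_\gamma$, we have
$$
y_{\gamma'}=uy_\gamma,\qquad\mu^\xi(y,\gamma')=\mu^\xi(y,\gamma).
$$
In particular $\gamma'(t)s$ converges in $S$. Thus \eqref{crit} gives $\mu^\xi(y,\gamma)\geq0$, and the claim follows.

\textbf{Step 3.} Since $F$ is a flag variety and $H$ is reductive, $H^2_H(F,\R)$ is spanned by classes of linearized line bundles. Apply the first assertion of Lemma \ref{finite} to $F$ and a maximal torus of $H$, adding to the arrangement the kernels of the weights of $V$. It shows that, for all $(s,z)\in V\times F$ and all K\"ahler classes $\theta$, condition \eqref{crit} depends only on the signs at $\theta$ of finitely many rational linear functions. Choose a rational class close to $\theta$ with the same signs. A multiple of it is the class of an ample linearized bundle $A$.

By the relative Hilbert--Mumford criterion \cite{GHH15}, condition \eqref{crit} defines the $A$-semistable locus of $V\times F$. Its good quotient is $\operatorname{Proj}R$. The analytification of a good quotient is an analytic Hilbert quotient, so the first assertion follows.

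\textbf{Step 4.} The semistable locus is nonempty. Replacing $A$ by a power, we may assume that $R$ is generated over $R_0=\C[V]^H$ by $R_1\neq0$. The cone over $(F,A)$ has rational singularities \cite{KR87}. By Boutot's theorem \cite{Bo87}, reductive quotients preserve this property. So $\operatorname{Spec}R$ and $\operatorname{Proj}R$ have rational singularities.

The total space of $\OO(-1)$ on $\operatorname{Proj}R$ maps properly and birationally onto $\operatorname{Spec}R$, and both spaces have rational singularities. Hence
$$
\bigoplus_{k\geq0}H^i(\operatorname{Proj}R,\OO(k))
$$
equals $R$ for $i=0$ and vanishes for $i>0$. Take $k=0$, and use the compatibility of direct images under a projective morphism with analytification.
\end{proof}

In particular the fibers of $f$ are connected and projective. When $K$ is a torus and $\dim H=1$, they are finite quotients of weighted projective spaces, as in \cite{WY26}.

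\subsection{A common model}

\begin{lem}\label{generic}
Let $\zeta$ lie in the relative interior of a face $E$ of $\Delta$, and let $z\in W$. Let $O\subset N_\zeta^{ss}$ be the closed orbit over $\Pi_\zeta(z)$. Then $O$ is $\eta$-semistable for all $\eta\in E$. It is closed in $N_\eta^{ss}$ if $\eta$ lies in the relative interior of $E$.
\end{lem}

\begin{proof}
Note that $P_\zeta\subset P_\eta$ for $\eta\in E$, with equality in the relative interior. Choose $\gamma$ so that $y=z_\gamma$ lies over $O$. The function $\mu^\bullet(z,\gamma)$ is nonnegative on $\Omega(z)=\Delta$ and vanishes at $\zeta$. So it vanishes on $E$, and Lemma \ref{limit} gives the first assertion.

Let $\eta$ be in the relative interior of $E$. Choose $\gamma'$ so that $y_{\gamma'}$ lies over the closed orbit of $N_\eta^{ss}$ in the closure of $O$. The function $\mu^\bullet(y,\gamma')$ is nonnegative on $E$ and vanishes at $\eta$, hence also at $\zeta$. So $y_{\gamma'}$ is $\zeta$-semistable. Since $O$ is closed in $N_\zeta^{ss}$, the two orbits coincide.
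\end{proof}

\begin{thm}\label{modif}
If $\xi$ and $\eps$ lie in the relative interior of the same face of $\Delta$, then $f$ is a proper modification.
\end{thm}

\begin{proof}
By Lemma \ref{generic}, $f$ is injective on $\Pi_\xi(W)$. This set has nonempty interior, since $\Pi_\xi$ is surjective and hence generically a submersion. So the irreducible spaces $X_\xi$ and $X_\eps$ have the same dimension. The map $f$ is proper and surjective with connected fibers, and $X_\eps$ is normal. Therefore $f$ is a modification.
\end{proof}

Fix $\zeta$ in the relative interior of $\Delta$, and let $\eta\in\Delta$. The segment $[\zeta,\eta)$ lies in the relative interior of $\Delta$. The closed segment meets finitely many equivalence classes, and consecutive ones are comparable under $\preceq$. By Theorem \ref{modif}, we get a meromorphic map $X_\zeta\dashrightarrow X_\eta$ which carries $\Pi_\zeta$ to $\Pi_\eta$ on a dense open subset of $M$.

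There are finitely many such maps, and $X_\zeta$ has a K\"ahler metric with smooth potentials \cite{Va89}. By Hironaka's resolution theorem and Chow lemma, a sequence of blow-ups of $X_\zeta$ gives a compact K\"ahler manifold $Y$ on which all these maps are holomorphic. We obtain surjections
$$
p_\eta:Y\longrightarrow X_\eta\qquad(\eta\in\Delta)
$$
with connected fibers, such that $p_\eps=f_{\xi,\eps}\circ p_\xi$ for $\eps\preceq\xi$. If $\eta$ is in the relative interior of $\Delta$, then $p_\eta$ is a modification.

\section{Comparison of K\"ahler metrics}\label{sec-met}

For a parameter $\xi\in\Delta$, we denote by $\rho_\xi$, $\varphi_\xi$ and $\Psi_\xi$ the functions of Section \ref{pre} for $N_\xi$, and also their pullbacks. The pullback $p_\xi^*\kappa_\xi$ is a closed positive current on $Y$ with continuous local potentials. Let $\Theta(\xi)$ be its class.

The class $\Theta(\xi)$ depends only on the class of $\xi$. Indeed, suppose $\xi'$ has the same class. Then $\omega_{\xi'}=\omega_\xi+dd^c\psi$ for a smooth $K$-invariant function $\psi$ on $X$. The difference $\Phi_{\xi'}^v-\Phi_\xi^v-d\psi(Jv)$ is a constant, which defines a $K$-invariant element of $\fk^*$. Evaluation at a $T$-fixed point shows that it is zero. So we may take $\rho_{\xi'}=\rho_\xi+\psi$. Then $\varphi_{\xi'}-\varphi_\xi=\psi+\Psi_\xi-\Psi_{\xi'}$ is a globally defined function on $X_\xi$.

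\subsection{The defect function}
Let $\xi,\eta\in\Delta$. By \eqref{omega}, the set $M'=M^{ss}(\xi)\cap M^{ss}(\eta)$ is contained in $M^{ss}(\xi+\eta)$. On $M'$ put
$$
h=\Psi_\xi+\Psi_\eta-\Psi_{\xi+\eta}.
$$
By Lemma \ref{psi} and the additivity of the moment maps, the derivatives of $h$ along $v$ and $Jv$ vanish. So $h$ is $G$-invariant. As $\Psi_{\xi+\eta}$ is nonnegative with infimum $0$ on each orbit, we get
\begin{equation}\label{inf}
h(x)=\inf_{g\in G}\bigl(\Psi_\xi(gx)+\Psi_\eta(gx)\bigr)\geq0 .
\end{equation}

\begin{lem}\label{descend}
Let $\zeta\in\Delta$ satisfy $P_\zeta\subset P_\xi\cap P_\eta$, and let $U\subset X_\zeta$ be an open set with $\Pi_\zeta^{-1}(U)\subset M'$. Then $\Pi_\xi$, $\Pi_\eta$, $\Pi_{\xi+\eta}$ and $h$ descend to $U$. Locally on $U$,
$$
h=\varphi_{\xi+\eta}-\varphi_\xi-\varphi_\eta-u
$$
with $u$ the real part of a holomorphic function.
\end{lem}

\begin{proof}
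The three maps and $h$ are defined on the preimage of $U$ in $N_\zeta^{ss}$. They are $G$-invariant, so they descend. Over a small open subset of $U$, the three potentials $\rho$ are defined, and the formula holds with
$$
u=\rho_{\xi+\eta}-\rho_\xi-\rho_\eta .
$$
This function is pluriharmonic and $G$-invariant. On a star-shaped slice $S$, it is the real part of a holomorphic function $q$. For $a\in H$, the difference $q\circ a-q$ is an imaginary constant which vanishes at $0$. So $q$ is $H$-invariant, and descends to $S\git H$.
\end{proof}

\begin{thm}\label{degen}
Let $\eps\preceq\xi$ and $t>0$. Then $X_{\eps+t\xi}=X_\xi$, and
$$
\kappa_{\eps+t\xi}=f_{\xi,\eps}^*\kappa_\eps+t\kappa_\xi+dd^ch_t,\qquad
h_t(\Pi_\xi x)=\inf_{g\in G}\,(\Psi_\eps+t\Psi_\xi)(gx).
$$
The functions $h_t$ are continuous on $X_\xi$, and decrease uniformly to $0$ as $t\downarrow0$.
\end{thm}

\begin{proof}
By Theorem \ref{fan}, $\eps+t\xi$ is equivalent to $\xi$. We have $\Psi_{t\xi}=t\Psi_\xi$ and $\kappa_{t\xi}=t\kappa_\xi$. Apply Lemma \ref{descend} and \eqref{inf} to the pair $(\eps,t\xi)$, with $U=X_\xi$. This gives the formulas and the continuity. Since $\Psi_\xi\geq0$, the functions $h_t$ decrease pointwise to $\inf_g\Psi_\eps(gx)=0$. By Dini's theorem the convergence is uniform.
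\end{proof}

After rescaling, the same statement describes the segment $(1-t)\eps+t\xi$. This covers the case in which only the level $\lambda$ moves.

\subsection{Concavity and its equality case}

\begin{thm}\label{concave}
Let $\xi,\eta\in\Delta$. The function $h$ defines a nonnegative integrable function on $Y$, and there is an effective real divisor $D$ such that
\begin{equation}\label{main}
p_{\xi+\eta}^*\kappa_{\xi+\eta}=p_\xi^*\kappa_\xi+p_\eta^*\kappa_\eta+[D]+dd^ch .
\end{equation}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\xi$ and $\eta$ lie in a common cone of the fan;
\item[(ii)] $\Theta(\xi+\eta)=\Theta(\xi)+\Theta(\eta)$;
\item[(iii)] $D=0$;
\item[(iv)] $h$ is bounded on $M'$.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{Step 1.} Choose $\zeta$ in the relative interior of $\Delta$, so that $P_\zeta\subset P_\xi\cap P_\eta$. By Lemma \ref{finite} and Theorem \ref{known}(i), the set
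$$
Z=\Pi_\zeta\bigl(M^{ss}(\zeta)\setminus M'\bigr)
$$
is analytic in $X_\zeta$. For $z\in W$, Lemma \ref{generic} shows that the closed orbit over $\Pi_\zeta(z)$ is semistable for both $\xi$ and $\eta$. The whole fiber is then semistable for both, so $Z\neq X_\zeta$. By Lemma \ref{descend}, $h$ defines a continuous function on $Y\setminus Z'$, where $Z'=p_\zeta^{-1}(Z)$ is a proper analytic subset.

Near any point of $Y$, consider $\varphi_{\xi+\eta}-h$. By Lemma \ref{descend} it is psh off $Z'$. By \eqref{inf} it is locally bounded above. Hence it extends to a psh function, and $h$ is integrable. Thus
$$
\mathcal T=p_{\xi+\eta}^*\kappa_{\xi+\eta}-dd^ch
$$
is a closed positive current on $Y$, equal to $p_\xi^*\kappa_\xi+p_\eta^*\kappa_\eta$ off $Z'$. The latter current has continuous potentials, so it puts no mass on $Z'$. The difference of the two is therefore a closed positive $(1,1)$-current supported on $Z'$. By the support theorem \cite[Chapter III]{De12}, it is $[D]$ for an effective real divisor $D$. This proves \eqref{main}.

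\textbf{Step 2.} Assume (i). The face of the common cone which contains $\xi+\eta$ in its relative interior contains both $\xi$ and $\eta$. So $\xi,\eta\preceq\xi+\eta$. Lemma \ref{descend} applies with $U=X_{\xi+\eta}$, and pulling back to $Y$ gives (ii).

Condition (ii) implies (iii), because a nonzero effective divisor on a compact K\"ahler manifold has nonzero class.

Assume (iii). By \eqref{main}, $h$ differs locally on $Y$ from the continuous function $\varphi_{\xi+\eta}-\varphi_\xi-\varphi_\eta$ by a pluriharmonic function. So $h$ is bounded on $Y\setminus Z'$, and hence on the dense subset $\Pi_\zeta^{-1}(X_\zeta\setminus Z)$ of $M'$. By continuity we obtain (iv).

\textbf{Step 3.} Assume (iv), and let $x\in M^{ss}(\xi+\eta)$. Choose $x_n\in W$ converging to $x$. The sequence $\Psi_{\xi+\eta}(x_n)$ is bounded, and therefore so is
$$
\Psi_\xi(x_n)+\Psi_\eta(x_n)=h(x_n)+\Psi_{\xi+\eta}(x_n).
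$$
Both summands on the left are nonnegative, so both are bounded. By Lemma \ref{psi}, $x\in M^{ss}(\xi)\cap M^{ss}(\eta)$. Since also $P_{\xi+\eta}=P_\xi\cap P_\eta$, the parameters $\xi$ and $\eta$ lie in $C(\xi+\eta)$. This is (i).
\end{proof}

\begin{rem}\label{recover}
The function $\Theta$ determines the fan, by Theorem \ref{concave}. It also determines the quotients. Let $\omega_Y$ be a K\"ahler form on $Y$. Since $\kappa_\xi$ is strictly positive, an irreducible subvariety $Z\subset Y$ of dimension $k>0$ is mapped to a point by $p_\xi$ if and only if $\int_Z\Theta(\xi)\,\omega_Y^{k-1}=0$. As $p_\xi$ has connected fibers and $X_\xi$ is normal, this determines $p_\xi:Y\to X_\xi$.
\end{rem}

\section{Applications of the main results}\label{apps}

\subsection{Volumes of quotients}
Let $d=\dim Y$, and put $v(\xi)=\int_Y\Theta(\xi)^d$. The potentials are continuous, so the measure $(p_\xi^*\kappa_\xi)^d$ does not charge proper analytic subsets. Hence $v(\xi)$ is $d!$ times the symplectic volume of the open stratum of $X_\xi$ if $\dim X_\xi=d$. It is zero otherwise.

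\begin{thm}\label{BM}
Suppose $d\geq1$. The function $v$ is polynomial on each cone of the fan, and for all $\xi,\eta\in\Delta$,
$$
v(\xi+\eta)^{1/d}\geq v(\xi)^{1/d}+v(\eta)^{1/d}.
$$
If $v(\xi)$ and $v(\eta)$ are positive, equality holds if and only if $\xi$ and $\eta$ lie in a common cone and $\Theta(\xi)$ is proportional to $\Theta(\eta)$.
\end{thm}

\begin{proof}
By Theorem \ref{concave}, $\Theta$ is linear on each cone. Its values are nef, since they contain positive currents with continuous potentials. Put $\alpha=\Theta(\xi+\eta)$ and $\beta=\Theta(\xi)+\Theta(\eta)$. Then $\alpha=\beta+[D]$, so
$$
\alpha^d-\beta^d=\sum_{i=0}^{d-1}\alpha^i\beta^{d-1-i}[D],
$$
and every term is nonnegative. The Khovanskii--Teissier inequalities for nef classes \cite{De93} give $(\beta^d)^{1/d}\geq v(\xi)^{1/d}+v(\eta)^{1/d}$. This proves the inequality.

For the equality case we use a theorem of Fu--Xiao \cite{FX19}. It states that two nef and big classes $a,b$ on a compact K\"ahler manifold of dimension $d\geq2$ are proportional if either
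$$
a^{d-1}b=(a^d)^{(d-1)/d}(b^d)^{1/d}\quad\text{or}\quad((a+b)^d)^{1/d}=(a^d)^{1/d}+(b^d)^{1/d}.
$$
For $d=1$, proportionality is automatic. If equality holds in our inequality, then $\Theta(\xi)$ and $\Theta(\eta)$ are proportional, and $\alpha^d=\beta^d=\alpha^{d-1}\beta$. The latter gives $\alpha=\beta$. By Theorem \ref{concave}, $\xi$ and $\eta$ lie in a common cone. The converse is immediate.
\end{proof}

\subsection{Cohomology at degenerate levels}
Let $\eps\preceq\xi$, and let $\mathcal E$ be a $G$-equivariant holomorphic vector bundle on $N_\eps^{ss}$. Let $\mathcal E_\eps$ be the sheaf on $X_\eps$ of its invariant sections. Let $\mathcal E_\xi$ be the sheaf on $X_\xi$ of invariant sections of its pullback to $N_\xi^{ss}$.

\begin{thm}\label{coh}
Suppose that, for each point $m$ of a closed orbit in $N_\eps^{ss}$, the identity component of $G_m$ acts trivially on the fiber $\mathcal E_m$. Then $R(f_{\xi,\eps})_*\mathcal E_\xi=\mathcal E_\eps$, and hence
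$$
H^i(X_\xi,\mathcal E_\xi)\cong H^i(X_\eps,\mathcal E_\eps)\qquad(i\geq0).
$$
In particular, the groups $H^i(X_\xi,\OO)$ are independent of $\xi\in\Delta$.
\end{thm}

\begin{proof}
We work in the local model of Theorem \ref{local}. Since $S$ is Stein, the identity of $\mathcal E_m$ extends to a bundle map $S\times\mathcal E_m\to\mathcal E|_S$. Averaging over a maximal compact subgroup makes it $H$-equivariant. After shrinking $S$, it is an isomorphism.

The identity component $H^\circ$ has the same semistable locus in $V\times F$ as $H$. Step 4 of the proof of Theorem \ref{local} shows that the derived direct image of $\OO$ under
$$
(V\times F)\git_{\!A}H^\circ\longrightarrow V\git H^\circ
$$
is $\OO$. Tensor with $\mathcal E_m$, push forward along the quotient maps by the finite group $H/H^\circ$, and take invariants. These operations are exact, and they give the first assertion. The second follows from the Leray spectral sequence. For the last one, join two parameters by a segment in $\Delta$.
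\end{proof}

For a prequantum line bundle on $X$ and $\eps=(\omega,\Phi,0)$, the hypothesis holds by Kostant's formula. So the comparison of cohomology proved in \cite{WY26} at interior levels of torus actions holds for every $K$. It also holds when $0$ is on the boundary of the moment polytope.

\subsection{Algebraic dimensions}

\begin{lem}\label{extend}
Let $N$ be as in Section \ref{pre}, and let $Z\subset N\git G$ be a proper analytic subset. Then $\Pi^{-1}(Z)$ is the intersection of $N^{ss}$ with an analytic subset of $N$.
\end{lem}

\begin{proof}
Choose open sets $U_j''\Subset U_j'\Subset U_j$, finite in number, such that the $U_j''$ cover $N\git G$ and the ideal of $Z$ has finitely many generators $g_{jk}$ on $U_j$. Put $\sigma_j=\log\sum_k|g_{jk}|^2$. The differences $\sigma_i-\sigma_j$ are bounded on $U_i'\cap U_j'$. Choose smooth functions $\chi_j\leq0$, equal to $0$ on $U_j''$ and to $-1$ near $\partial U_j'$. For a large constant $C$, put
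$$
\sigma(b)=\max_{j:\,b\in U_j'}\bigl(\sigma_j+C\chi_j\bigr)(b).
$$
Near $\partial U_j'$ the $j$-th term is not needed for the maximum. The potentials $\varphi$ are strictly psh, so the functions $\varphi+c\sigma$ are psh for some $c>0$.

On $N^{ss}$ consider $\tau=c\,\sigma\circ\Pi-\Psi$. Locally $\rho+\tau=(\varphi+c\sigma)\circ\Pi$, so $\tau$ is $\omega$-psh. It is bounded above, because $\Psi\geq0$. By Lemma \ref{finite}, it extends to an $\omega$-psh function on $N$. Its Lelong numbers are at least some $c'>0$ on $\Pi^{-1}(Z)$, and they vanish on the rest of $N^{ss}$. By Siu's theorem \cite{Si74}, the set where the Lelong number is at least $c'$ is analytic in $N$.
\end{proof}

\begin{thm}\label{algdim}
For every $\xi\in\Delta$, the field of meromorphic functions on $X_\xi$ embeds in the field of $P_\xi$-invariant meromorphic functions on $X$. Hence the algebraic dimensions satisfy $a(X_\xi)\leq a(X)$. In particular, if $a(X)=0$, then every K\"ahler quotient of $X$ has algebraic dimension zero.
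\end{thm}

\begin{proof}
Let $g$ be a meromorphic function on $X_\xi$. Let $G$ act trivially on $\mathbb P^1$, so that $(N_\xi\times\mathbb P^1)\git G=X_\xi\times\mathbb P^1$. Apply Lemma \ref{extend} to the graph of $g$. The graph of $g\circ\Pi_\xi$ is an irreducible component of its preimage, and therefore has analytic closure in $N_\xi\times\mathbb P^1$. So $g\circ\Pi_\xi$ extends to a $G$-invariant meromorphic function on $N_\xi=X\times G/P_\xi$.

If $g\neq0$, the zeros and poles of this extension form proper $G$-stable subsets, which cannot contain $X\times\{eP_\xi\}$. Restriction to this fiber gives the required embedding.
\end{proof}

\end{document}
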